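\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Question}{Question}
\theoremstyle{remark}
\newtheorem{example}[Theorem]{Example}
\newtheorem{examples}[Theorem]{Examples}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Cb}{\overline{\mathcal{C}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Step}[1]{\smallskip\noindent\textbf{Step #1:}}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\sSet}{sSet}
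\DeclareMathOperator{\id}{id}

\title{Fibrancy of Categories and Arrow Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the fibrant objects of the Thomason model structure among all categories with an ascending chain condition, in particular among all finite categories. For an arbitrary category $\C$, we relate the Kan property of $\Ex^nN\C$ to zigzags of $2^n$ arrows. We prove Beke's conjecture that these properties form a strict hierarchy, already for finite monoids, and we disprove his conjecture that they are finitely axiomatizable.
\end{abstract}
\maketitle

\section{Introduction}
Thomason's model structure \cite{Thomason} makes small categories into a model for the homotopy theory of spaces. Its weak equivalences and fibrations are created by the functor
\[\Ex^2N\colon \Cat\to\sSet,\]
where $N$ is the nerve and $\Ex$ is right adjoint to barycentric subdivision. It is natural to let the exponent vary, so we call a category $\C$ \emph{$n$-fibrant} if $\Ex^nN\C$ is a Kan complex. The $0$-fibrant categories are the groupoids. The $1$-fibrant categories are those with a left calculus of fractions, as stated in \cite{LTW} and proved in \cite[Theorem 2.1]{MO}.

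For $n=2$, the case of the Thomason model structure, the known criteria in categorical terms are only sufficient. Meier and Ozornova \cite{MO} showed that the weak equivalences of a partial model category form a fibrant category, and Meier \cite{Meier} did the same for fibration categories. May, Stephan and Zakharevich \cite{MSZ} made the first of these results explicit for posets. The problem of finding a characterization is raised in \cite{Beke} and \cite{MO}.

We solve this problem for \emph{noetherian} categories, in which every sequence of morphisms stabilizes up to retracts (Definition \ref{DefNoeth}). All finite categories are noetherian, and so are all inverse categories, such as posets without infinite ascending chains. Write $\Cb$ for the idempotent completion of $\C$.

\begin{MainTheorem}
For a noetherian category $\C$, the following are equivalent.
\begin{enumerate}
\item $\C$ is fibrant in the Thomason model structure.
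\item Every functor $F$ from a finite contractible poset to $\C$ admits natural transformations $F\Rightarrow G\Leftarrow k$ with $k$ constant.
\item $\Cb$ has a full subcategory $\D$ with a right calculus of fractions such that $x/\D$ is cofiltered for every object $x$ of $\Cb$.
\end{enumerate}
If $\C$ is finite, these conditions are also equivalent to:
\begin{enumerate}[resume]
\item There are full subcategories $\G\subset\D\subset\Cb$ such that $\D$ is reflective in $\Cb$, and $\G$ is a groupoid that is coreflective in $\D$.
\end{enumerate}
\end{MainTheorem}

One may think of $\D$ as the fibrant objects and of $\G$ as the bifibrant ones. Thus the theorem is a converse to the results of \cite{MO} and \cite{Meier}: a finite category is fibrant only if it carries such replacement functors. In particular, fibrancy of finite categories is decidable. Without the chain condition, (1) implies neither (2) nor (3); see Example \ref{NoCalculus}.

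For arbitrary categories and all $n\geq1$, we prove two further results. First, condition (2) is the case $n=2$ of a \emph{$2^n$-arrow calculus}, which implies $n$-fibrancy but not $(n-1)$-fibrancy. This answers Question 2 of \cite{MO}, with $2^n$ in place of the number $n+1$ suggested there. Second, a category is $n$-fibrant if and only if its diagram categories on $n$-fold subdivisions compute relative mapping spaces (Theorem \ref{Mapping}). A poset with five elements then shows that Thomason fibrancy is not self-dual, which answers Question 4 of \cite{MO}.

Beke showed by a path-length argument that the Kan properties of $\Ex^nX$ form a strict hierarchy for simplicial sets $X$. For categories he made three conjectures \cite[Conjectures 3.3--3.5]{Beke}, about which we prove the following.
\begin{itemize}
\item The first predicts that $n$-fibrancy amounts to finitely many lifting conditions between finitely presentable categories. This is false for every $n\geq2$: no finite set of first-order axioms describes $n$-fibrancy (Theorem \ref{Axioms}).
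\item The second predicts finitely presentable monoids that are $n$-fibrant but not $(n-1)$-fibrant. This is true, and the monoids can be taken finite (Theorem \ref{Monoids}).
\item The third predicts that $n$-fibrant categories are aspherical. It fails in general by Thomason's theorem. We show that it holds for all $n$ if the nerve is finite-dimensional (Corollary \ref{Aspherical}), and for $n=2$ if the category is noetherian (Corollary \ref{NoethAspherical}).
\end{itemize}

The article is organized as follows. Section \ref{SecCalc} introduces arrow calculi and proves the sufficient conditions. Section \ref{SecNoeth} treats noetherian categories, and Section \ref{SecMain} contains the proof of the main theorem. Mapping spaces are the subject of Section \ref{SecMap}. Section \ref{SecEx} gives examples, including those that decide the first two conjectures of Beke, and Section \ref{SecOpen} lists some problems that remain.

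\subsection*{Conventions and notation}
Categories are small. We write $|\C|$ for the realization of $N\C$, and words like \emph{contractible} and \emph{null-homotopic} refer to this space. A constant functor is denoted by its value, so a \emph{cone} over $F$ is a natural transformation $k\Rightarrow F$. The inclusion $\C\to\Cb$ is a weak equivalence by Quillen's Theorem A \cite{Quillen}, since its comma categories $\C/x$ are filtered. As $\Ex$ preserves Kan complexes, $n$-fibrant categories are $(n+1)$-fibrant.

A \emph{complex} is a finite simplicial complex, viewed as a simplicial subset of a standard simplex by ordering its vertices. For a complex $K$, we denote by $\sd K$ its poset of non-empty faces. For a finite poset $P$, we put $\sd P=\sd NP$, the poset of non-empty chains in $P$. It comes with a weak equivalence $\max\colon\sd P\to P$. For $n\geq1$ we have $N\sd^nK\cong\Sd^nK$, so maps $K\to\Ex^nN\C$ correspond to functors $\sd^nK\to\C$.

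We write $P^\vartriangleleft$ and $P^\vartriangleright$ for $P$ with a new least and a new greatest element, respectively. The poset of all chains, including the empty one, is $\sd_+P=(\sd P)^\vartriangleleft$. Finally, $Z_\ell$ is the zigzag $0\to1\leftarrow2\to\cdots$ with $\ell$ arrows, so that $\sd^n[1]=Z_{2^n}$.

\section{Arrow calculi and fibrancy}\label{SecCalc}
In this section we establish the following sufficient condition, together with the tools needed to apply it.

\begin{Theorem}\label{Calculus}
Let $n\geq1$. A category with a $2^n$-arrow calculus is $n$-fibrant.
\end{Theorem}

\begin{Definition}
A \textbf{contraction of length $\ell$} of a functor $F\colon P\to\C$ is a zigzag of $\ell$ natural transformations
\[F=F_0\Rightarrow F_1\Leftarrow F_2\Rightarrow\cdots\]
whose last term $F_\ell$ is constant. The category $\C$ has a \textbf{$2\ell$-arrow calculus} if every functor from a finite contractible poset to $\C$ has a contraction of length $\ell$.
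\end{Definition}

In such a category, any two objects of a component are joined by a zigzag of $2\ell$ arrows. Following \cite{MO}, let $\K(P)$ be the union of $P\times[1]$ and $P^\vartriangleleft$ along $P\times1$. A contraction of length $2$ is then an extension along $P=P\times0\subset\K(P)$. Note that $\sd(Q^\vartriangleright)=\K(\sd Q)$.

\begin{proof}[Proof of Theorem \ref{Calculus}]
Let $\Lambda\subset\Delta[m]$ be a horn, let $Q=\sd\Lambda$, and let $F\colon\sd^{n-1}Q\to\C$ be a functor. There is an order-preserving map $\sd\Delta[m]\to Q^\vartriangleright$ that is the identity on $Q$ and sends the other faces to the greatest element $v_0$. So it is enough to extend $F$ to $\sd^{n-1}(Q^\vartriangleright)$.

Put $v_{j+1}=\{v_j\}$. We define order-preserving retractions
\[r_j\colon\sd^j(Q^\vartriangleright)\setminus\{v_j\}\to\sd^jQ\]
by $r_0=\id$ and $r_{j+1}(c)=r_j(c\setminus\{v_j\})$. Write $v=v_{n-1}$, $r=r_{n-1}$ and $\ell=2^{n-1}$. The map $Q^\vartriangleright\to[1]$ sending $Q$ to $0$ and $v_0$ to $1$ induces a map $h\colon\sd^{n-1}(Q^\vartriangleright)\to Z_\ell$ with $h^{-1}(\ell)=\{v\}$.

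Choose a contraction $(F_i)$ of length $\ell$ with $F_\ell=k$. We send $w\neq v$ to $F_{h(w)}(r(w))$, and $v$ to $k$. If $w\neq v$ is comparable with $v$, then $h(w)=\ell-1$. We send the morphism between $v$ and $w$ to the component at $r(w)$ of the last transformation of the contraction. Since $v$ is maximal or minimal, naturality of this transformation shows that we obtain a functor. It extends $F$.
\end{proof}

Only contractions of functors on the posets $\sd^n\Lambda$ were used in this proof. The next lemma goes in the other direction. Its second part is a variant of \cite[Lemma 4.2]{MO}.

\begin{Lemma}\label{Approx}
Let $\C$ be $n$-fibrant with $n\geq1$, let $K$ be a complex, and let $F\colon\sd^nK\to\C$ be a functor.
\begin{enumerate}
\item Let $L\supset K$ be a complex. Every continuous extension $|\sd^nL|\to|\C|$ of $|F|$ is homotopic, relative to $|\sd^nK|$, to the realization of a functor extending $F$.
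\item If $n=2$ and $F$ is null-homotopic, then $F$ has a contraction of length $2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map $\Ex^nN\C\to\Ex^n\Sing|\C|$ is a trivial cofibration between Kan complexes, and hence the inclusion of a strong deformation retract. Thus the adjoint $L\to\Ex^n\Sing|\C|$ of the given map can be deformed into $\Ex^nN\C$ relative to $K$. The left Quillen functor $|\Sd^n(-)|$ preserves relative cylinder objects, and (1) follows.

For (2), embed $K$ into some $\partial\Delta[m]$. By (1), $F$ extends to a functor $\widetilde F$ on $\sd^2\Delta[m]$. The morphisms $F(c)\to\widetilde F(c\cup\{[m]\})\leftarrow\widetilde F(\{[m]\})$ form a contraction.
\end{proof}

Next we observe that diagrams on posets allow us to pass freely between $\C$ and $\Cb$.

\begin{Lemma}\label{Retract}
Let $P$ be a poset.
\begin{enumerate}
\item Let $F\colon P\to\C$ be a functor such that each $F(p)$ is a retract of an object $x_p$. Then $F$ is a retract of a functor $F'$ with $F'(p)=x_p$. It agrees with $F$ on the subposet where the given retractions are identities.
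\item Let $P_0\subset P$ be closed downwards. All functors $P_0\to\C$ extend to $P$ if and only if all functors $P_0\to\Cb$ do.
\end{enumerate}
In particular, $\C$ is $n$-fibrant for a given $n\geq1$, or has a $4$-arrow calculus, if and only if the same holds for $\Cb$.
\end{Lemma}

\begin{proof}
Let $i_p$ and $r_p$ be the inclusions and retractions. For $p<q$, put $F'(p<q)=i_qF(p<q)r_p$. This defines a functor for which $i$ and $r$ are natural, proving (1).

By (1), an extension of a functor $P_0\to\C$ with values in $\Cb$ can be replaced by one with values in $\C$. Conversely, a functor $F\colon P_0\to\Cb$ has a transformation $i\colon F\Rightarrow F'$ to a functor with values in $\C$. Given an extension of $F'$, we replace its values on $P_0$ by those of $F$ and precompose the morphisms leaving $P_0$ with $i$.
\end{proof}

Recall from \cite{GZ} that $\D$ has a \emph{right calculus of fractions} if it satisfies two conditions. Every cospan can be completed to a commutative square, and whenever $sf=sg$, there is a morphism $t$ with $ft=gt$.

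\begin{Prop}\label{Sufficient}
Let $\C$ be any category satisfying condition (3) of the main theorem. Then $\C$ has a $4$-arrow calculus, and the components of $|\C|$ are aspherical.
\end{Prop}

\begin{proof}
We may replace $\C$ by $\Cb$. Let $\widetilde\D$ be the universal cover of a component of $\D$. It is connected and its cospans can be completed to squares, so any two objects receive morphisms from a common object. Two parallel morphisms of $\widetilde\D$ have the same image in the fundamental groupoid $\D[\D^{-1}]$. By the description of this groupoid by fractions \cite[Chapter I, \S2]{GZ}, they are equalized by some morphism. Thus $\widetilde\D$ is cofiltered.

Let $F\colon P\to\C$ be a functor on a finite contractible poset. We construct $F\Rightarrow G$ with $G\colon P\to\D$ by descending induction. Once $G$ is defined on $P_{>p}$, it gives a finite diagram in $F(p)/\D$, and we let $F(p)\to G(p)$ be the apex of a cone over this diagram. The functor $G$ lifts to a universal cover $\widetilde\D$ and therefore has a cone $k\Rightarrow G$.

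Cofiltered categories are contractible. So the components of $\D$ are aspherical, and $\D\to\C$ is a weak equivalence by Quillen's Theorem A.
\end{proof}

The last lemma of this section will be used for the monoids in Section \ref{SecEx}.

\begin{Lemma}\label{Shift}
Let $R\colon\C\to\D$ and $\iota\colon\D\to\Cb$ be functors, with a natural transformation in either direction between $\iota R$ and the inclusion of $\C$. If $\D$ is $n$-fibrant and $n\geq2$, then $\C$ is $(n+1)$-fibrant.
\end{Lemma}

\begin{proof}
Let $Q=\sd\Lambda$ for a horn $\Lambda$, let $P=\sd Q$, and let $F\colon\sd^{n-1}P\to\C$ be given. As in the proof of Theorem \ref{Calculus}, we need to extend $F$ to $\sd^n(Q^\vartriangleright)=\sd^{n-1}\K(P)$. By Lemma \ref{Retract}, we may allow values in $\Cb$. The complex $N\K(P)$ is the union of $N(P\times[1])$ and $N(P^\vartriangleleft)$, and we treat these two parts separately.

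The zigzag $Z_{2^{n-1}}$ has arrows in both directions. Hence there is a functor $\sd^{n-1}P\times Z_{2^{n-1}}\to\Cb$ that is $F$ at the first end and $\iota RF$ at the other. We pull it back to $\sd^{n-1}(P\times[1])$.

It remains to extend $RF$ to $\sd^{n-1}(P^\vartriangleleft)\cong\sd^{n-1}(P^\vartriangleright)$. Embed the contractible complex $NQ$ into some $\partial\Delta[m]$. Then $P^\vartriangleright\subset\sd\Delta[m]$, and $RF$ extends to all of $\sd^n\Delta[m]$ because $\D$ is $n$-fibrant.
\end{proof}

\section{Noetherian categories}\label{SecNoeth}

\begin{Definition}\label{DefNoeth}
A category $\C$ is \textbf{noetherian} if every sequence $x_0\to x_1\to\cdots$ in $\Cb$ has a colimit that is preserved by all functors $\Cb(y,-)$.
\end{Definition}

\begin{examples}
\begin{enumerate}
\item Suppose that every sequence in $\C$ consists eventually of isomorphisms. Then all idempotents are identities, and $\C$ is noetherian. This covers posets with the ascending chain condition, inverse categories and groupoids.
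\item Every finite category is noetherian. Indeed, $\Cb$ is again finite. By Ramsey's theorem, a sequence in $\Cb$ has a subsequence whose transition maps all equal one morphism $e$. Then $e$ is idempotent, and its splitting is a colimit preserved by every functor.
\end{enumerate}
\end{examples}

To prove the main theorem, we have to recover the subcategory $\D$ from $\C$. Its objects will be those that can be held in place by a finite diagram under them. For instance, an element $x$ of a poset with two distinct maximal elements covering it is fixed by every order-preserving map $g\geq\id$. This observation goes back to Stong \cite{Stong}.

\begin{Definition}
A \textbf{test diagram} is a functor $T\colon\sd_+A\to\C$, where $A$ is a finite, possibly empty, poset. An object $x$ is \textbf{stiff} if there is a test diagram $T$ with $T(\emptyset)=x$ such that every natural transformation out of $T$ is a split monomorphism at $\emptyset$. We call such a $T$ a \textbf{witness} for $x$. A stiff object is \textbf{maximal} if every split monomorphism from it to a stiff object is invertible.
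\end{Definition}

The following lemma is the only place where we use the chain condition. Its proof imitates the construction of existentially closed structures in model theory.

\begin{Lemma}\label{Enough}
Let $\C$ be noetherian and idempotent complete. Every test diagram $T$ admits a natural transformation to a test diagram whose values are maximal stiff objects.
\end{Lemma}

\begin{proof}
Call a test diagram \emph{closed} if every natural transformation out of it is objectwise a split monomorphism.

\Step{1} We show that $T$ maps to a closed diagram. Otherwise, we can construct a chain $(T_\alpha)_{\alpha<\omega_1}$ with $T_0=T$ and transition maps $t_{\alpha\beta}$ such that no $t_{\alpha,\alpha+1}$ is objectwise a split monomorphism. At limit ordinals, which have countable cofinality, we take the colimit.

Let $\alpha$ be a limit ordinal. The colimit defining $T_\alpha$ is preserved by representable functors, and $\sd_+A$ is finite. Hence there is a $\beta<\alpha$ such that $t_{\beta\alpha}$ has objectwise sections $s_\alpha$. For the same reason, there is a $\gamma$ with $\beta\leq\gamma<\alpha$ and
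\[t_{\beta\gamma}\,s_\alpha\,t_{\beta\alpha}=t_{\beta\gamma}.\]
By Fodor's pressing-down lemma, two limit ordinals $\alpha<\alpha'$ give the same pair $(\beta,\gamma)$. Composing the equation for $\alpha'$ with $t_{\gamma\alpha}$, we obtain
\[t_{\beta\alpha}\,s_{\alpha'}\,t_{\alpha\alpha'}\,t_{\beta\alpha}=t_{\beta\alpha}.\]
We may cancel the objectwise epimorphism $t_{\beta\alpha}$ on the right. So $t_{\alpha\alpha'}$, and with it $t_{\alpha,\alpha+1}$, is objectwise a split monomorphism. This is a contradiction.

\Step{2} The values of a closed diagram $T'$ are stiff. For a chain $c$ in $A$, let $A_c\subset A\setminus c$ consist of the elements comparable with all of $c$. The map $d\mapsto c\cup d$ identifies $\sd_+A_c$ with the poset $U$ of chains containing $c$. As $U$ is closed upwards, any natural transformation out of $T'|_U$ extends to one out of $T'$ that is the identity outside $U$. Thus $T'|_U$ is a witness for $T'(c)$.

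\Step{3} Every stiff object is a retract of a maximal one. Otherwise, there is a sequence $x_0\to x_1\to\cdots$ of non-invertible split monomorphisms. Its colimit $x$ is preserved by representable functors. Therefore $x_i\to x$ is a monomorphism for all $i$ and a split epimorphism for large $i$. So it is eventually invertible, and then so is $x_i\to x_{i+1}$.

\smallskip
The claim now follows by applying Lemma \ref{Retract}(1) to $T'$.
\end{proof}

\section{Fibrancy of Noetherian Categories}\label{SecMain}
We now prove the main theorem. The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are Proposition \ref{Sufficient} and Theorem \ref{Calculus}. For the others, Lemma \ref{Retract} allows us to assume throughout this section that $\C$ is noetherian and idempotent complete.

The plan is as follows. Fibrancy provides contractions $F\Rightarrow G\Leftarrow k$, whereas a calculus of fractions asks for cones over $F$ itself. We will attach a witness to every value of $F$ before contracting. This forces the first transformation to become invertible on the original diagram.

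We will use that cones over $F\colon P\to\C$ are the same as cones over $F\circ\max\colon\sd P\to\C$. Indeed, the component of the latter at a chain $c$ equals its component at $\{\max c\}$, and the inclusions $\{p\}\subset\{p<q\}$ express naturality.

\begin{Lemma}\label{Key}
Let $K$ be a non-empty complex, and let $F\colon\sd K\to\C$ have maximal stiff values. There are a complex $K^+$ containing $K$ as a deformation retract and an extension $F^+\colon\sd^2K^+\to\C$ of $F\circ\max$ with the following properties.
\begin{enumerate}
\item Every cone over $F$ extends to a cone over $F^+$.
\item Given $\eta\colon F^+\Rightarrow G$ and a cone $\lambda\colon k\Rightarrow G$, there are a maximal stiff object $m$, a morphism $u\colon k\to m$ and a cone $\mu\colon m\Rightarrow F$. If $\lambda=\eta\kappa$ for a cone $\kappa$ over $F^+$, then $\mu u$ is the restriction of $\kappa$.
\end{enumerate}
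\end{Lemma}

\begin{proof}
For every face $q$ of $K$, choose a witness $T_q\colon\sd_+A_q\to\C$ for $F(q)$. Regard the $A_q$ as pairwise disjoint sets of new vertices. Let $K^+$ be the union of $K$ and the simplices with vertex sets $q\cup A_q$. Each of these is attached along its face $q$, so $K$ is a deformation retract of $K^+$. The map
\[a\mapsto\hat a=q\cup\{b\in A_q\mid b\leq a\}\]
embeds $A_q$ as a full subposet of $\sd K^+$.

Let $c$ be a non-empty chain of faces of $K^+$. Either $c$ lies in $K$, or $\max c$ meets exactly one of the sets $A_q$. In the second case we say that $c$ has \emph{type $q$}. We put
\[F^+(c)=\begin{cases}F(\max c)&\text{if $c$ lies in $K$,}\\ T_q(\{a\in A_q\mid\hat a\in c\})&\text{if $c$ has type $q$.}\end{cases}\]
Consider an inclusion $c\subset c'$. If both chains lie in $K$, we use $F$. If $c$ has type $q$, then so does $c'$, and we use $T_q$. In the remaining case, $c$ lies in $K$ and $c'$ has type $q$. Then $\max c\subset q$, and we use the composite
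\[F(\max c)\to F(q)=T_q(\emptyset)\to F^+(c').\]
This defines a functor. A cone over $F$ extends to the chains of type $q$ by composing its component at $q$ with the morphisms out of $T_q(\emptyset)$. This proves (1).

In (2), the pair $(G,\lambda)$ is a test diagram $T\colon\sd_+(\sd K^+)\to\C$. Lemma \ref{Enough} gives $\theta\colon T\Rightarrow T'$, where $T'$ has maximal stiff values. Let $c$ be a chain in $K$ and let $q=\max c$. The restriction of $F^+$ along
\[\sd_+A_q\to\sd^2K^+,\qquad d\mapsto c\cup\{\hat a\mid a\in d\},\]
is the witness $T_q$. Therefore $\theta_c\eta_c\colon F(q)\to T'(c)$ is a split monomorphism. It is invertible, since $F(q)$ is maximal and $T'(c)$ is stiff. We set
\[m=T'(\emptyset),\qquad u=\theta_\emptyset,\qquad\mu_c=(\theta_c\eta_c)^{-1}\circ T'(\emptyset\subset c).\]
Then $\mu$ is a cone over $F\circ\max$, and $\mu_cu=(\theta_c\eta_c)^{-1}\theta_c\lambda_c$. If $\lambda=\eta\kappa$, this equals $\kappa_c$.
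\end{proof}

We can now prove $(1)\Rightarrow(3)$ in a more precise form.

\begin{Theorem}\label{Precise}
Let $\D\subset\C$ be the full subcategory of retracts of maximal stiff objects. Then $x/\D$ is cofiltered for every object $x$ of $\C$. The category $\C$ is fibrant in the Thomason model structure if and only if $\D$ has a right calculus of fractions.
\end{Theorem}

\begin{proof}
A parallel pair $f,g\colon y\to z$ can be encoded as a diagram on $\sd\partial\Delta[2]$, with value $y$ at one vertex and $z$ at all other faces. A cone over this diagram is a morphism equalizing $f$ and $g$. Pairs of objects and cospans are diagrams on $\sd\partial\Delta[1]$ and $\sd\Delta[1]$, respectively.

\Step{1} The category $x/\D$ is non-empty by Lemma \ref{Enough} for $A=\emptyset$. To see that it is cofiltered, it suffices to find cones over its diagrams of shape $\sd K$, for non-empty complexes $K$. Such a diagram is a functor $F\colon\sd K\to\D$ with a cone $\kappa\colon x\Rightarrow F$.

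By Lemma \ref{Retract}, there are $i\colon F\Rightarrow F'$ and $r\colon F'\Rightarrow F$ with $ri=\id$, where $F'$ has maximal stiff values. Extend $i\kappa$ to a cone over $(F')^+$, and apply Lemma \ref{Key}(2) with $\eta=\id$. We obtain $u\colon x\to m$ and $\mu\colon m\Rightarrow F'$ with $\mu u=i\kappa$. Thus $r\mu$ is a cone in $x/\D$.

\Step{2} Suppose that $\C$ is fibrant, and let $F\colon\sd K\to\D$ be null-homotopic. With $F'$ as before, the functors $F'$ and $(F')^+$ are null-homotopic as well. By Lemma \ref{Approx}(2), $(F')^+$ has a contraction of length $2$. Lemma \ref{Key}(2) now gives a cone $r\mu\colon m\Rightarrow F$ with $m\in\D$.

This applies to every cospan in $\D$. It also applies to every parallel pair with $sf=sg$, because $s$ defines a natural transformation from the associated diagram to a constant one. So $\D$ has a right calculus of fractions. The converse follows from Step 1 and the implication $(3)\Rightarrow(1)$.
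\end{proof}

\begin{proof}[End of the proof of the main theorem]
Let $\C$ be finite and fibrant, and let $\D$ be as in Theorem \ref{Precise}. The calculus of fractions says precisely that the slices $\D/d$ are cofiltered. So all the categories $x/\D$ and $\D/d$ are finite, cofiltered and idempotent complete. Any such category has an initial object: choose a cone over the identity functor, and split the idempotent that is its component at the apex.

It follows that $\D$ is reflective in $\C$ and that each $\D/d$ has an initial object $Ld\to d$. Let $\G\subset\D$ be the full subcategory of those $g$ for which $\id_g$ is initial in $\D/g$. In other words, every morphism of $\D$ with target $g$ has a unique section. Each $Ld$ lies in $\G$. A morphism of $\G$ has a section that again has a section, so $\G$ is a groupoid.

Given $g\to d$ with $g\in\G$, there is exactly one morphism $Ld\to g$ over $d$. Passing to inverses, we see that there is exactly one morphism $g\to Ld$ over $d$. Hence $\G$ is coreflective in $\D$, and (4) holds.

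Conversely, assume (4), with coreflection $L\colon\D\to\G$. Then $x/\D$ has an initial object. Since $L$ inverts all morphisms, so does $\D(Ld,-)$. This shows that $Ld\to d$ is initial in $\D/d$, and (3) follows.
\end{proof}

Combining the main theorem with Proposition \ref{Sufficient}, we obtain:

\begin{Cor}\label{NoethAspherical}
The components of a fibrant noetherian category are aspherical.\qed
\end{Cor}

\section{Mapping spaces and fibrancy}\label{SecMap}
We return to an arbitrary category $\C$ and fix $n\geq1$. Let $Q$ be a finite poset, $K\subset NQ$ a subcomplex and $F\colon\sd^nK\to\C$ a functor. Let $\E$ be the category of extensions of $F$ to $\sd^nQ$. Its morphisms are the natural transformations that are the identity on $\sd^nK$. Let $E$ be the space of continuous extensions $|\sd^nQ|\to|\C|$ of $|F|$. Realization defines a map $\varepsilon\colon|\E|\to E$. Our aim is the following characterization.

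\begin{Theorem}\label{Mapping}
The category $\C$ is $n$-fibrant if and only if $\varepsilon\colon|\E|\to E$ is a weak equivalence for all $Q$, $K$ and $F$.
\end{Theorem}

The difficulty is that subdivision does not commute with products. A family of extensions indexed by a finite poset $A$ is a functor on $A\times\sd^nQ$, but fibrancy only produces functors on $\sd^n(A\times Q)$. These posets are related by the map
\[\pi=(\pi_A,\pi_Q)\colon\sd^n(A\times Q)\to A\times\sd^nQ.\]
Here $\pi_Q$ is the subdivided projection, and $\pi_A$ is $\max^n$ followed by the projection. Let $\Gamma(A)$ be the poset of order-preserving sections of $\pi_Q$, and let $\rho\colon\Gamma(A)\to\Fun(\sd^nQ,A)$ be composition with $\pi_A$. An element $a\in A$ determines a base point of $\Gamma(A)$, the unique element of $\Gamma(\{a\})$.

\begin{Lemma}\label{Sections}
The poset $\Gamma(A^\vartriangleright)$ is contractible. For $a\in A$, there is a pointed map $\sigma\colon|A|\to|\Gamma(A)|$ such that $|\rho|\sigma$ is pointed homotopic to the inclusion of the constant functors.
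\end{Lemma}

\begin{proof}
For a map $p\colon M\to B$ of finite posets, let $S(p)$ be its poset of sections. Define
\[\tau\colon S(\sd p)\to S(p),\qquad\tau(\gamma)(b)=\max\gamma(\{b\}).\]
The section $\tau(\gamma)$ preserves the order because $\gamma(\{b\})$ and $\gamma(\{b'\})$ lie in the chain $\gamma(\{b,b'\})$ whenever $b<b'$.

We claim that $\tau$ is a weak equivalence. By Quillen's Theorem A, it suffices to contract the poset $\{\gamma\mid\tau(\gamma)\leq\delta\}$ for each $\delta\in S(p)$. First replace $\gamma$ by the smaller section $c\mapsto\bigcup_{b\in c}\gamma(\{b\})$. This deforms the poset onto that of families $(c_b)_{b\in B}$, where $c_b$ is a non-empty chain in $p^{-1}(b)$ bounded above by $\delta(b)$, and $c_b<c_{b'}$ elementwise for $b<b'$. Now run through $B$, treating larger elements first, and use at $b$ the two inclusions
\[c_b\ \subset\ c_b\cup\{\delta(b)\}\ \supset\ \{\delta(b)\}.\]
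The conditions on the family are preserved, since $c_{b'}=\{\delta(b')\}$ already holds for $b'>b$. We end at a single point, which proves the claim.

Iterating $\tau$ gives a pointed weak equivalence $\tau^n\colon\Gamma(A)\to\Fun(Q,A)$. For $A^\vartriangleright$ in place of $A$, the target has a greatest element, and the first assertion follows. Moreover, $\max\gamma(c)\geq\tau(\gamma)(\max c)$ at every stage, so $\rho(\gamma)\geq\tau^n(\gamma)\circ\max^n$, with equality at the base point. We can thus take for $\sigma$ the inclusion of the constant functors into $|\Fun(Q,A)|$, followed by a pointed homotopy inverse of $|\tau^n|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mapping}]
If $K\subset NQ$ is a horn inclusion, then $E$ is non-empty. So the condition implies that $\E$ is non-empty, which means that $\C$ is $n$-fibrant.

Now let $\C$ be $n$-fibrant. Lemma \ref{Approx}(1) says that $\varepsilon$ is surjective on $\pi_0$. Put $Y_A=\sd^n(NA\times K)$, the preimage of $\sd^nK$ under $\pi_Q$. A map $b\colon|\sd^n(A\times Q)|\to|\C|$ that equals $|F\pi_Q|$ on $|Y_A|$ induces, by composition with sections, a map $b_*\colon|\Gamma(A)|\to E$. This construction respects homotopies relative to $|Y_A|$. If $b$ is the realization of a functor $\beta$, then $b_*=\varepsilon|\beta_*|$ for a functor $\beta_*\colon\Gamma(A)\to\E$.

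Given $\alpha\colon|A|\to E$, let $\alpha^\sharp$ be the composite of $|\pi|$ with the adjoint $|A|\times|\sd^nQ|\to|\C|$ of $\alpha$. Then $\alpha^\sharp_*$ is the composite of $|\rho|$ with the map
\[|\Fun(\sd^nQ,A)|\to E,\qquad g\mapsto\bigl(z\mapsto\alpha(g(z))(z)\bigr),\]
which restricts to $\alpha$ on the constant functors. By Lemma \ref{Sections}, we get a pointed homotopy $\alpha^\sharp_*\sigma\simeq\alpha$. If we start instead with a functor $\alpha\colon A\to\E$, then $\alpha^\sharp$ is a functor, and the same argument gives $|\alpha^\sharp_*|\sigma\simeq|\alpha|$ in $|\E|$.

\Step{1} We prove surjectivity on homotopy groups based at an object $G$ of $\E$. Let $|A|$ be a sphere, and let $\alpha\colon|A|\to E$ send $a\in A$ to $|G|$. The map $\alpha^\sharp$ is the realization of a functor on $Y_A\cup\sd^n(\{a\}\times Q)$. By Lemma \ref{Approx}(1), it is homotopic relative to this part to the realization of a functor $\beta$. Then $\varepsilon|\beta_*|\sigma\simeq\alpha^\sharp_*\sigma\simeq\alpha$ as pointed maps.

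\Step{2} We prove injectivity, including on $\pi_0$. By simplicial approximation, every map from a sphere to $|\E|$ is homotopic to the realization of a functor $\alpha\colon A\to\E$, where $|A|$ is a sphere. Suppose that $\varepsilon|\alpha|$ extends to $\alpha'\colon|A^\vartriangleright|\to E$. Apply Lemma \ref{Approx}(1) to $(\alpha')^\sharp$, relative to $Y_{A^\vartriangleright}\cup\sd^n(A\times Q)$. We obtain a functor $\beta$ such that $\beta_*$ extends $\alpha^\sharp_*\colon\Gamma(A)\to\E$ to the contractible poset $\Gamma(A^\vartriangleright)$. So $|\alpha|\simeq|\alpha^\sharp_*|\sigma$ is null-homotopic.
\end{proof}

The hammock localization of Dwyer and Kan \cite{DK} describes path spaces by zigzags of all lengths, and a homotopy calculus of fractions allows one to use two or three arrows only; see \cite{AC} for a recent account. Taking $Q=[1]$ and $K=\partial\Delta[1]$, we see that fibrancy alone implies a bound of this kind.

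\begin{Cor}\label{Zigzags}
Let $x$ and $y$ be objects of an $n$-fibrant category $\C$. The category of zigzags $Z_{2^n}\to\C$ from $x$ to $y$ is weakly equivalent to the space of paths from $x$ to $y$ in $|\C|$.\qed
\end{Cor}

\begin{Cor}\label{Aspherical}
If $\C$ is $n$-fibrant and $N\C$ is finite-dimensional, then the components of $|\C|$ are aspherical. For a finite poset, they are contractible.
\end{Cor}

\begin{proof}
Let $d=\dim N\C$. In a string of natural transformations between zigzags, at most $d$ have a non-identity component at any given object of $Z_{2^n}$. So the nerve of the category of zigzags has dimension at most $2^nd$. Let $Y$ be the universal cover of a component of $|\C|$. By Corollary \ref{Zigzags}, both $Y$ and $\Omega Y$ have homology in only finitely many degrees.

We conclude by an argument of Serre \cite{Serre}. Fix a field of coefficients, and let $a$ and $b$ be maximal with $H_a(Y)\neq0$ and $H_b(\Omega Y)\neq0$. In the spectral sequence of the path fibration, the non-zero term $H_a(Y)\otimes H_b(\Omega Y)$ supports and receives no differentials. Hence $a=b=0$. As the field was arbitrary, $Y$ is contractible.

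For a finite poset, the Kan complex $\Ex^nN\C$ has finitely many edges, so its fundamental groups are finite. They are also torsion-free, since the components are aspherical and finite-dimensional.
\end{proof}

\section{Examples}\label{SecEx}
We first spell out the main theorem for finite posets and show that the number $2^n$ is sharp. Then we decide the first two conjectures of Beke. Finally, we show that the main theorem needs its hypothesis.

\begin{example}
Let $P$ be a finite poset. An element covered by exactly one element is called an \emph{up beat point}; see \cite{Stong}. Its complement is a reflective subposet. By condition (4) and the closure of fibrant objects under retracts, this complement is fibrant if and only if $P$ is. Conversely, a maximal element outside a reflective subposet is an up beat point. So a poset without up beat points has no proper reflective subposet.

This gives a simple test. Remove up beat points, in any order, until none are left. Then $P$ is fibrant if and only if every component of the result has a least element.
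\end{example}

\begin{example}\label{ZigzagExample}
The identity of $Z_{2\ell}$ has a contraction of length $\ell$, in which $F_j$ sends $i$ to the nearest integer in $\{j,\dots,2\ell-j\}$. So $Z_{2^n}$ has a $2^n$-arrow calculus and is $n$-fibrant for $n\geq1$.

Its end points cannot be joined by fewer than $2^n$ arrows. Hence it is not $(n-1)$-fibrant, by Corollary \ref{Zigzags} if $n\geq2$ and because it is not a groupoid if $n=1$. For the same reason, no calculus bounding the length of zigzags by less than $2^n$ can hold in all $n$-fibrant categories.

A functor $Z_{2^n}\to Z_{2^n}^{op}$ fixing the end points would have to fix all objects, which is impossible. By Corollary \ref{Zigzags}, $Z_{2^n}^{op}$ is not $n$-fibrant. In particular, the poset
\[\bullet\longrightarrow\bullet\longleftarrow\bullet\longrightarrow\bullet\longleftarrow\bullet\]
is fibrant in the Thomason model structure, and its opposite is not.
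\end{example}

Distances between objects are of no use for monoids. We replace them by the size of a filling of a $2$-sphere.

\begin{Theorem}\label{Monoids}
For every $n\geq1$, there is a finite monoid that is $n$-fibrant but not $(n-1)$-fibrant.
\end{Theorem}

\begin{proof}
For $n=1$, take $\{1,e\}$ with $e^2=e$, which has a left calculus of fractions and is not a group. For $\ell\geq1$, let $M_\ell$ consist of symbols $e_1,\dots,e_\ell$ and of the pairs of integers $(u,v)$ with $0\leq u\leq\lfloor\ell/2\rfloor$ and $0\leq v\leq\lceil\ell/2\rceil$. The rules
\begin{align*}
e_ie_j&=e_{\min(i,j)},& e_j(u,v)&=(\min(u,\lfloor j/2\rfloor),\,v),\\
(u,v)(u',v')&=(u,v'),& (u,v)e_j&=(u,\,\min(v,\lceil j/2\rceil))
\end{align*}
make $M_\ell$ a monoid with unit $1=e_\ell$. Let $\nu(\ell)$ be the least $n\geq2$ for which $M_\ell$ is $n$-fibrant.

\Step{1} The elements $z=(0,0)$ and $z'=(0,1)$ of $M_1$ satisfy $xz=z$ and $xz'=z'$ for all $x$. So $M_1$ has no left calculus of fractions and is not $1$-fibrant. On the other hand, $z$ is a cone over the identity functor. Thus $M_1$ is contractible and has a $4$-arrow calculus. This settles the case $n=2$ and shows that $\nu(1)=2$.

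\Step{2} Let $\ell\geq2$ and $e=e_{\ell-1}$. Then $eM_\ell e=M_{\ell-1}$, and the splitting of $e$ gives a functor $\iota\colon M_{\ell-1}\to\overline{M_\ell}$. If $\ell$ is even, then $xe=x$ for $x\neq1$, so $ex=exe$ for all $x$. If $\ell$ is odd, then $ex=x$ for $x\neq1$, so $xe=exe$ for all $x$.

In both cases, $R(x)=exe$ is a homomorphism $M_\ell\to M_{\ell-1}$, and $e$ defines a natural transformation between $\iota R$ and the inclusion. By induction and Lemma \ref{Shift}, $M_\ell$ is contractible and $\nu(\ell)\leq\nu(\ell-1)+1$.

\Step{3} We show that $\nu$ is unbounded. For $\ell\geq2$, consider the submonoid
\[B=\{1\}\cup\bigl(\{0,\lfloor\ell/2\rfloor\}\times\{0,\lceil\ell/2\rceil\}\bigr).\]
Up to isomorphism, it does not depend on $\ell$. Fiedorowicz \cite{Fiedorowicz} showed that $|B|\simeq S^2$.

For $1\leq j<\ell$, the submonoid $M_\ell\setminus\{e_j\}$ retracts onto $B$. To see this, put $\bar u=0$ if $u\leq\lfloor(j-1)/2\rfloor$ and $\bar u=\lfloor\ell/2\rfloor$ otherwise. Define $\bar v$ in the same way with ceilings in place of floors. We send
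\[(u,v)\mapsto(\bar u,\bar v),\qquad e_i\mapsto(0,0)\ \text{ for }i<j,\qquad e_i\mapsto1\ \text{ for }i>j.\]
For $i\geq j+1$, the numbers $\lfloor i/2\rfloor$ and $\lceil i/2\rceil$ exceed the two thresholds, so multiplication by $e_i$ changes neither $\bar u$ nor $\bar v$. For $i\leq j-1$, left multiplication by $e_i$ turns $\bar u$ into $0$, and right multiplication turns $\bar v$ into $0$. Thus our map is a homomorphism, and it is the identity on $B$.

For all large $n$, there is a functor $\sd^n\partial\Delta[3]\to B$ that is not null-homotopic. If $M_\ell$ is $n$-fibrant, then by contractibility and Lemma \ref{Approx}(1) this functor extends to $\sd^n\Delta[3]\to M_\ell$. The extension cannot factor through any $M_\ell\setminus\{e_j\}$, since we could then retract it to $B$. So $\ell$ is at most the number of morphisms of $\sd^n\Delta[3]$, and $\nu$ is unbounded.

\smallskip
The function $\nu$ starts at $2$, increases by at most one at a time, and is unbounded. Hence it takes every value $n\geq3$.
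\end{proof}

\begin{Theorem}\label{Axioms}
Let $n\geq2$. The class of $n$-fibrant categories is not defined by finitely many first-order axioms, even among posets. In particular, it is not defined by the extension property along finitely many functors between finitely presentable categories.
\end{Theorem}

\begin{proof}
Let $S_m=\{1,\dots,m\}\times\{+,-\}$, where $(i,\epsilon)<(j,\epsilon')$ if and only if $i<j$. Its realization is the sphere $S^{m-1}$. A Kan complex with finitely many simplices in each degree has finite homotopy groups. So $S_m$ is not $n$-fibrant for $m\geq2$.

Let $P$ be a poset with fewer than $m$ elements. A functor $F\colon P\to S_m$ misses both $(i,+)$ and $(i,-)$ for some $i$. Then $k=(i,+)$ is comparable with all values of $F$, and $F\leq\max(F,k)\geq k$ is a contraction. For fixed $P$, the existence of contractions of length $2$ for all functors on $P$ is a first-order sentence.

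By \L o\'s's theorem, a non-principal ultraproduct of the $S_m$ therefore has a $4$-arrow calculus. It is $n$-fibrant by Theorem \ref{Calculus}. If $n$-fibrancy were expressed by one sentence, it would hold in infinitely many $S_m$, a contradiction. Finally, the extension property along a functor between finitely presentable categories is a first-order sentence.
\end{proof}

\begin{example}\label{NoCalculus}
We construct a fibrant poset without a $4$-arrow calculus. Let $P_0$ be obtained from $Z_4^{op}$ by adding two incomparable elements $u,v$ below all others. It is contractible and has no least element. Every non-maximal element has two covers, so the identity is the only order-preserving map $g\geq\id$. The minimal elements of $Z_4^{op}$ are $1$ and $3$, and no $w\in P_0$ satisfies $u,v\leq w\leq1,3$.

Suppose we are given $P_{j-1}$ and a map $f\colon Q\to P_{j-1}$, where $Q=\sd^2\Lambda$ for a horn $\Lambda$. Let $P_j=P_{j-1}\sqcup Q^\vartriangleleft$, with the additional relations $p\leq q$ for $q\in Q$ and $p\leq f(q)$. Denote the least element of $Q^\vartriangleleft$ by $k_j$. Then $f$ has a contraction of length $2$ in $P_j$, and it defines an order-preserving retraction $r_j\colon P_j\setminus\{k_j\}\to P_{j-1}$. We arrange that every map from some $\sd^2\Lambda$ to the union $P$ of the $P_j$ is treated at some stage. By the proof of Theorem \ref{Calculus}, $P$ is fibrant.

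Assume that the inclusion $\iota$ of $P_0$ has a contraction $\iota\leq G\geq k$ in $P_j$, with $j$ minimal. Then $j>0$. No element above an element of $P_0$ equals a $k_i$. So if $k\neq k_j$, we can apply $r_j$ and contradict minimality. Hence $k=k_j$, and $G$ takes values in $Q$.

As $Q$ is the face poset of a complex, the union $w$ of the faces $G(u)$ and $G(v)$ lies in $Q$, below $G(1)$ and $G(3)$. Now apply $r_1\cdots r_j$. This turns $G$ into a map $g\geq\id$, that is, into the identity of $P_0$. It turns $w$ into an element between $u,v$ and $1,3$, which does not exist.
\end{example}

\section{Open questions and outlook}\label{SecOpen}
\begin{Question}
Is every contractible finite poset $n$-fibrant for some $n$?
\end{Question}
Corollary \ref{Aspherical} gives the converse for connected posets. By Theorem \ref{Calculus}, the answer is positive if the identity has a contraction.

\begin{Question}
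For which $n\geq3$ does every finite $n$-fibrant category have a $2^n$-arrow calculus?
\end{Question}
Our proof of the main theorem is special to $n=2$, since Lemma \ref{Approx}(2) has no evident analogue for longer contractions. There are contractible finite posets whose identity has no contraction at all. So a positive answer to the first question would give a negative answer to this one for all large $n$.

\begin{Question}
Is there an analogue of the main theorem for finite relative categories in the Barwick--Kan model structure \cite{BK}?
\end{Question}
Condition (4) suggests that, after idempotent completion, the localization functor of a fibrant finite relative category should be a reflection followed by a coreflection.

\end{document}
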